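\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\co}{\colon\,}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\dR}{\mathbf R}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sHom}{\mathcal{H}\mathit{om}}
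\newcommand{\sEnd}{\mathcal{E}\mathit{nd}}
\newcommand{\sExt}{\mathcal{E}\mathit{xt}}
\newcommand{\id}{\mathrm{id}}

\title[Mukai duality without real points]{A short proof of Mukai duality
for\\ real genus-one curves without real points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Rosenberg's theorem that a smooth projective
genus-$1$ curve over $\bR$ without real points is derived equivalent to
a quaternion Azumaya algebra over its Jacobian, and has the same
algebraic $K$-theory. The algebra is obtained as the endomorphism
algebra of a rank-$2$ bundle, and the equivalence is checked on two
sheaves by Schur's lemma. We use neither Mukai's theorem nor descent of
equivalences, and no gerbe has to be constructed.
\end{abstract}
\keywords{real algebraic curve, elliptic curve, Mukai duality, derived
category, Azumaya algebra, algebraic $K$-theory}
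\subjclass[2020]{Primary 14F08; Secondary 14F22, 14H52, 19E08.}

\maketitle

\section{Introduction}
\label{sec:intro}

\subsection{Background}
\label{sec:background}
Let $C$ be a smooth projective genus-$1$ curve over $\bR$ with
$C(\bR)=\emptyset$. The real points of its Jacobian $E$ form two
circles. Guided by T-duality of orientifolds, Rosenberg
\cite[Theorem 5]{Ros} showed that $C$ is derived equivalent to an
Azumaya algebra over $E$ which splits over just one of the circles.

The proof in \cite{Ros} starts from the algebra. It builds an action on
a rank-$2$ bundle $\cP$ over each circle, using a Jacobi elliptic
function, and patches the two actions. It then complexifies and appeals
to Mukai's theorem \cite{Muk} and to a twisted form of Orlov's descent
lemma \cite[Lemma 2.12]{Orl02}. Kussin \cite[Theorem 12.4]{Kus} found
the duality independently, within his theory of noncommutative
projective curves. The most direct earlier proof we know is that of
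Ramachandran and Rosenberg \cite{RR}, which works over any perfect
field (see \cite{Lane} for further extensions). It takes the universal
sheaf on the Picard stack as a twisted kernel, applies Mukai's theorem
over the algebraic closure, descends the equivalence, and then computes
the class of the gerbe.

Our proof rests on two observations. The first, in Section
\ref{sec:algebra}, is that one can \emph{define} the algebra to be the
endomorphism algebra of $\cP$ along $C$. There is then no action to
construct, and Abel's theorem says where the algebra splits. The second,
in Section \ref{sec:duality}, is that taking maps into $\cP$ gives two
contravariant functors which are adjoint for formal reasons, and which
interchange ``structure sheaf'' and ``skyscraper.'' These two objects
generate the derived category, and their endomorphism rings are fields.
The adjunction maps on them are nonzero, hence invertible. This proves
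the main result, Theorem \ref{thm:main}, directly over $\bR$.

Several ingredients are borrowed. Up to inversion on $E$, the bundle
$\cP$ is the one in \cite{Ros}. Over a field, it is known that the
Brauer obstruction of a line bundle is realized by an algebra acting on
its direct image \cite[\S3]{Stix}; for real curves compare
\cite[Proposition 2.2]{GH}. The contravariant form of the transform is
Schnell's \cite{Sch}, who proves it invertible, for abelian varieties,
by convolving kernels. Lemma \ref{lem:push} is classical
\cite[\S13]{Mum}, and its proof reflects the description of the
transform by twist functors in \cite{ST}. Lemma \ref{lem:gen} is a
standard argument, as in \cite[Theorem 4]{Orl09}. Testing a functor on
a small class of objects is also standard \cite{Bri}, and the same two
generators of an elliptic curve are used in \cite{LP}.

\subsection{Notational conventions}
\label{sec:notation}
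Curves are smooth, projective and geometrically connected. For a closed
point $y$, the skyscraper sheaf with stalk the residue field is $\cO_y$,
and $\cF|_y=\cF\otimes\cO_y$. For an Azumaya algebra $\cB$ over a curve
$Y$, the bounded derived category of coherent left $\cB$-modules is
$\cD(\cB)$, and $\cD(Y)=\cD(\cO_Y)$. A full triangulated subcategory is
\emph{thick} if it is closed under direct summands.

For any real variety $Y$ we write $\nu\co Y_\bC\to Y$ for the projection
and $\cF_\bC=\nu^*\cF$. Thus $\nu_*(\cF_\bC)\cong\cF\oplus\cF$. For a
sheaf $\cG$ on $Y_\bC$ we have $(\nu_*\cG)_\bC=\cG\oplus\overline\cG$,
and complex conjugation interchanges the summands.

\subsection{Review of Azumaya algebras and $K$-theory}
\label{sec:review}
Besides Riemann--Roch, Abel's theorem, and cohomology and base change
(including the seesaw principle \cite[\S5]{Mum}), we use four general
facts. Let $\cB$ be an Azumaya algebra over a real curve $Y$, with
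Brauer class $\beta$.
\begin{enumerate}
\item[(i)] The class $\beta$ is determined by the set of points
$y\in Y(\bR)$ at which $\cB|_y$ is split \cite{Witt,DK}.
\item[(ii)] The category of coherent $\cB$-modules is equivalent to that
of coherent $\beta$-twisted sheaves \cite[Theorem 1.3.7]{Cal}, whose
bounded derived category is written $\cD(Y,\beta)$. In particular it
depends only on $\beta$. (By (i), $\beta=\beta^{-1}$, so left/right
conventions do not matter.)
\item[(iii)] A module over an Azumaya algebra is projective if it is
projective over the center. So for coherent $\cB$-modules, the sheaves
$\sExt^n_\cB$ vanish for $n\ge2$ and have finite support for $n=1$.
Hence $\Ext^2_\cB=0$.
\item[(iv)] $K_\bullet(\cB)$ is the $K$-theory of the category of
bounded complexes of quasi-coherent $\cB$-modules with coherent
cohomology, whose derived category is $\cD(\cB)$. An exact functor
between two such categories of complexes, preserving quasi-isomorphisms
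and inducing an equivalence of derived categories, induces an
isomorphism on $K_\bullet$. See \cite[Theorem 1.9.8]{TT} and
\cite[\S3.2]{Schl}.
\end{enumerate}

\section{The Jacobian and its Azumaya algebra}
\label{sec:algebra}

\subsection{The two real curves}
\label{sec:curves}
We first recall why $C$ has its classical normal form. Write
$C(\bC)=\bC/\Lambda$. Complex conjugation $\tau$ lifts to a map
$z\mapsto a\bar z+b$, with $|a|=1$ since $\tau^2=\id$. A rotation of the
coordinate makes $a=1$, and an imaginary translation makes $b$ real.
Then $\overline\Lambda=\Lambda$ and $2b\in\Lambda$. The group
$\Lambda\cap\bR$ contains $2\re\Lambda\ne0$, and we rescale it to be
$\bZ$. Now $\bZ\subseteq\re\Lambda\subseteq\frac12\bZ$ and
$b\in\frac12\bZ$. But $b\notin\re\Lambda$, because
$\tau(z)-z=b-2i\im z$ never lies in $\Lambda$. So $\re\Lambda=\bZ$ and
$b\in\frac12+\bZ$. In other words, for some $t>0$,
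\[
C_\bC=X:=\bC/(\bZ+it\bZ),\qquad \tau(z)=\bar z+\tfrac12 .
\]

By Abel's theorem, $w\mapsto P_w=\cO_X([w]-[0])$ identifies $X$ with
$\Pic^0(X)$, and a divisor $\sum n_k[z_k]$ of degree $0$ corresponds to
$w=\sum n_kz_k$. As $\tau$ sends $[w]-[0]$ to
$[\bar w+\frac12]-[\frac12]$, the Jacobian $E$ of $C$ is $X$ with the
real structure $w\mapsto\bar w$. So $E$ has the same $j$-invariant as
$C$. It is \emph{split}, meaning that $E(\bR)$ consists of two circles:
\[
E(\bR)^+=\{\im w=0\},\qquad E(\bR)^-=\{\im w=t/2\}.
\]
Note that $0\in X$ lies over a real point $e$ of $E$, but over a closed
point $c$ of $C$ with residue field $\bC$.

\subsection{The algebra}
\label{sec:azumaya}
Let $p\co C\times E\to C$ and $q\co C\times E\to E$ be the projections.
We use the same letters for the projections of
$(C\times E)_\bC=X\times X$. With $\Delta$ the diagonal, let
\[
P=\cO_{X\times X}\bigl(\Delta-\{0\}\times X-X\times\{0\}\bigr)
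\]
be the Poincar\'e bundle. It is symmetric in the two factors, and
restricts to $P_w$ on $X\times\{w\}$. Put
\[
\cP=\nu_*P,\qquad \cA=q_*\,\sEnd(\cP).
\]
Then $\cP$ is a rank-$2$ vector bundle on $C\times E$, and it is a left
$q^*\cA$-module by definition.

\begin{proposition}
\label{prop:algebra}
The sheaf $\cA$ is an Azumaya algebra of rank $4$ over $E$. It is split
at the points of $E(\bR)^+$ and non-split at those of $E(\bR)^-$. As a
left $\cA$-module,
\begin{equation}
q_*(\cP|_{c\times E})\cong\cA .
\label{eq:free}
\end{equation}
\end{proposition}

\begin{proof}
The conjugate bundle $\overline P$ restricts on $X\times\{w\}$ to
$\cO_X([w+\frac12]-[\frac12])\cong P_w$. By the seesaw principle,
$\overline P\cong P\otimes q^*L$ for a line bundle $L$ on $X$. Hence
\[
\cP_\bC=P\oplus\overline P\cong P\otimes q^*V,\qquad V=\cO_X\oplus L,
\]
and $\sEnd(\cP)_\bC=q^*\sEnd(V)$. It follows that $\cA_\bC=\sEnd(V)$, so
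that $\cA$ is Azumaya of rank $4$, and that $q^*\cA=\sEnd(\cP)$.

For $w\in E(\bR)$, the last equality gives $\cA|_w=\End_C(\nu_*P_w)$.
This algebra is split exactly when $P_w\cong N_\bC$ for a line bundle
$N$ on $C$. Indeed, in that case $\nu_*P_w\cong N\oplus N$. Conversely,
the image $N$ of a nontrivial idempotent complexifies to a rank-$1$
summand of $P_w\oplus P_w$, so $N_\bC\cong P_w$. Now $C$ has no real
points, so its divisors of degree $0$ complexify to the divisors
$\sum n_k([z_k]+[\tau z_k])$ with $\sum n_k=0$. The corresponding points
\[
w=\sum n_k\bigl(z_k+\bar z_k+\tfrac12\bigr)=2\sum n_k\re z_k
\]
are precisely those of $E(\bR)^+$.

Finally, $\cA_\bC$ is the direct sum of the left ideals
$\sHom(\cO_X,V)=V$ and $\sHom(L,V)$. These are the annihilators of
$\overline P$ and of $P$, so conjugation interchanges them. Thus
$v\mapsto v+\bar v$ is an isomorphism of $\cA$-modules $\nu_*V\to\cA$.
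On the other hand, $\nu$ maps $\{0\}\times X$ isomorphically onto
$c\times E$, and $P$ is trivial on $\{0\}\times X$. So the left side of
\eqref{eq:free} is $\nu_*(\cP_\bC|_{\{0\}\times X})\cong\nu_*V$ as well.
\end{proof}

By (i), the class $\alpha$ of $\cA$ is the only class in $\Br(E)$ which
is split over $E(\bR)^+$ and non-split over $E(\bR)^-$. It is therefore
the class that appears in \cite{Ros}.

\section{The duality}
\label{sec:duality}

We can now state Rosenberg's theorem, with the equivalence made
explicit.

\begin{theorem}
\label{thm:main}
Let $C$ be a smooth projective genus-$1$ curve over $\bR$ with
$C(\bR)=\emptyset$. Let $E$ be its Jacobian, a split elliptic curve with
the same $j$-invariant, and let $\alpha\in\Br(E)$ be the class which is
split over $E(\bR)^+$ and non-split over $E(\bR)^-$. Then
\[
\Phi\co\cD(C)\to\cD(\cA)\simeq\cD(E,\alpha),\qquad
\Phi(\cF)=\dR q_*(\cP\otimes p^*\cF),
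\]
is an $\bR$-linear equivalence of triangulated categories. Moreover
$K_\bullet(C)\cong K_\bullet(\cB)$ for every Azumaya algebra $\cB$ of
class $\alpha$.
\end{theorem}

The proof needs one direct image and one statement about generators.

\begin{lemma}
\label{lem:push}
On $X$ we have $\dR q_*P\cong\cO_0[-1]\cong\dR p_*P$.
\end{lemma}

\begin{proof}
By Riemann--Roch, $\cO_X([w])$ has $H^1=0$, and its $H^0$ is spanned by
the function $1$. So $\dR q_*\cO(\Delta)=\cO_X$, generated by $1$.
Consequently $\dR q_*$ turns the surjection in
\[
0\to\cO(\Delta-\{0\}\times X)\to\cO(\Delta)\to
\cO(\Delta)|_{\{0\}\times X}\to0
\]
into the inclusion $\cO_X\to\cO_X([0])$, and turns its kernel into
$\cO_0[-1]$. The remaining factor $q^*\cO_X(-[0])$ of $P$ does not change
this, by the projection formula. The statement for $p$ follows by
symmetry.
\end{proof}

\begin{lemma}
\label{lem:gen}
Let $\cB$ be an Azumaya algebra over a real curve, and let $y$ be a
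closed point. A thick subcategory of $\cD(\cB)$ containing $\cB$ and
$\cB|_y$ is all of $\cD(\cB)$.
\end{lemma}

\begin{proof}
The sequences $0\to\cB((n-1)y)\to\cB(ny)\to\cB|_y\to0$ show that the
subcategory contains $\cB(ny)$ for all $n\in\bZ$. Since $y$ is ample,
any coherent module $\cF$ is the cokernel of a map $f$ between finite
sums of these. In the triangle
\[
(\ker f)[1]\to\operatorname{Cone}(f)\to\cF\to(\ker f)[2]
\]
the last map is zero by (iii), so $\cF$ is a summand of the cone. Thus
the subcategory contains all coherent modules, hence all bounded
complexes of them.
\end{proof}

\begin{proof}[Proof of \textup{Theorem \ref{thm:main}}]
Define contravariant triangulated functors $S\co\cD(C)\to\cD(\cA)$ and
$T\co\cD(\cA)\to\cD(C)$ by
\[
S\cF=\dR q_*\,\dR\sHom\bigl(p^*\cF,\cP[1]\bigr),\qquad
T\cG=\dR p_*\,\dR\sHom_{q^*\cA}\bigl(q^*\cG,\cP[1]\bigr).
\]
Their values are bounded and coherent, by (iii) and properness. The
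pullback--pushforward and tensor--Hom adjunctions give
\[
\Hom_\cA(\cG,S\cF)\cong
\Hom_{q^*\cA}\bigl(p^*\cF\otimes^{\mathbf L}q^*\cG,\,\cP[1]\bigr)\cong
\Hom_C(\cF,T\cG).
\]
The identity maps of $S\cF$ and $T\cG$ thus correspond to natural maps
$\eta_\cF\co\cF\to TS\cF$ and $\varepsilon_\cG\co\cG\to ST\cG$. As for
any adjoint pair of triangulated functors, the objects on which $\eta$
(or $\varepsilon$) is invertible form a thick subcategory, and
\begin{equation}
S(\eta_\cF)\circ\varepsilon_{S\cF}=\id_{S\cF}.
\label{eq:triangle}
\end{equation}

Let $\cM=\bR^2$ be the simple module over $\cA|_e\cong M_2(\bR)$, viewed
as a skyscraper at $e$, so that $\cA|_e\cong\cM\oplus\cM$. We claim that
\begin{equation}
S\cO_C\cong\cM,\quad T\cM\cong\cO_C,\qquad
S\cO_c\cong\cA,\quad T\cA\cong\cO_c .
\label{eq:table}
\end{equation}
By Lemma \ref{lem:push}, $T\cA=\dR p_*\cP[1]$ is the direct image of
$\cO_0$ on $C$, which is $\cO_c$. Likewise $S\cO_C=\dR q_*\cP[1]$ is an
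$\cA$-module whose underlying sheaf is the direct image of $\cO_0$ on
$E$. That sheaf is $\cO_e\oplus\cO_e$, so the module is $\cM$.

Next, resolve $\cO_c$ by $\cO_C(-c)\to\cO_C$. This identifies
$\dR\sHom(p^*\cO_c,\cP[1])$ with the cokernel of the injection
$\cP\to\cP\otimes p^*\cO_C(c)$, which is $\cP|_{c\times E}$. So
$S\cO_c\cong\cA$ by \eqref{eq:free}. In the same way, resolving $\cA|_e$
by $\cA(-e)\to\cA$ gives
\[
T\cM\oplus T\cM\cong T(\cA|_e)\cong\cP|_{C\times e}\cong\nu_*\cO_X
\cong\cO_C\oplus\cO_C .
\]
Hence $T\cM$ is the image of a rank-$1$ idempotent in
$\End(\cO_C\oplus\cO_C)=M_2(\bR)$, and so $T\cM\cong\cO_C$. This proves
\eqref{eq:table}.

Now let $\cF$ be $\cO_C$ or $\cO_c$. By \eqref{eq:table},
$TS\cF\cong\cF$. The map $\eta_\cF$ is nonzero, since it corresponds to
the identity of $S\cF\ne0$. As $\End(\cF)$ is a field ($\bR$ or $\bC$),
$\eta_\cF$ is invertible. By \eqref{eq:triangle}, $\varepsilon$ is then
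invertible on $\cM$ and on $\cA$, hence also on $\cA|_e$. Lemma
\ref{lem:gen}, applied to $\cO_C$ and to $\cA$, shows that $\eta$ and
$\varepsilon$ are invertible on all objects. So $S$ and $T$ are inverse
anti-equivalences. Since $\cF\mapsto\cF^\vee=\dR\sHom(\cF,\cO_C)$ is an
anti-equivalence of $\cD(C)$ and
\[
\Phi(\cF)\cong S(\cF^\vee)[-1],
\]
the functor $\Phi$ is an equivalence, with inverse
$\cG\mapsto T(\cG[1])^\vee$.

Finally, compute $\dR q_*$ by the \v Cech complex of a fixed finite
affine cover of $C$. This lifts $\Phi$ to an exact functor on complexes,
so $K_\bullet(C)\cong K_\bullet(\cA)$ by (iv). By (ii),
$\cD(\cA)\simeq\cD(E,\alpha)$, and $\cA$ may be replaced by any Azumaya
algebra of class $\alpha$.
\end{proof}

\begin{remark}
\label{rem:twist}
In the statement of \cite[Theorem 5]{Ros}, the split curve $E$ is
specified by its $j$-invariant, and the proof there takes it to be the
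Jacobian of $C$. This is the reading we have followed, and it is forced.
If $t\ne1$, there is a second split real elliptic curve $E'\not\cong E$
with the same $j$-invariant, obtained by replacing $t$ by $1/t$. It is
the Jacobian of the corresponding curve $C'$ without real points, and
Theorem \ref{thm:main} gives $\cD(E',\alpha')\simeq\cD(C')$. This
category is not $\bR$-linearly equivalent to $\cD(C)$, since derived
equivalent genus-$1$ curves have isomorphic Jacobians
\cite[Theorem 1.1]{AKW}.
\end{remark}

\end{document}
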